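# Every eigenvalue is universal: matrix sums along Markov chains with a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Werde and Sanders proved Gaussian universality for the moments of a matrix sum driven by a ψ-mixing Markov chain, and asked for an extension to chains with a spectral gap. We show that the literal extension of their inequality is false, but that universality of the spectrum holds. Under a spectral gap, every ordered eigenvalue of the sum is close in law to the same eigenvalue of the Gaussian matrix with matching mean and covariance. The error does not depend on the state space. As a consequence we obtain a matrix expander Chernoff bound with the sharp leading constant.

## 1. The problem and the results

Let $Z_1,\dots,Z_n$ be a Markov chain on standard Borel spaces. It need not be stationary, homogeneous or reversible. Let $F_i=F_i(Z_i)$ be centered Hermitian $d\times d$ matrices, let $A_0$ be a fixed Hermitian matrix, and put
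$$X=A_0+\sum_{i=1}^nF_i,\qquad \|F_i\|\le R,\qquad V_i=\mathbb EF_i^2,\qquad \varsigma^2=\Big\|\sum_iV_i\Big\|.$$
Let $G$ be the Gaussian Hermitian matrix with the same mean and covariance as $X$. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_d$, and $\operatorname{tr}=d^{-1}\operatorname{Tr}$. The letter $C$ denotes absolute constants.

Write $\operatorname{corr}$ for maximal correlation, and define the relaxation time
$$\tau=\min\{s\ge1:\ \operatorname{corr}(Z_i,Z_{i+s})\le 1/4\ \text{ for all } i\le n-s\}.$$
A stationary chain has absolute spectral gap $\gamma$ if its transition operator has norm at most $1-\gamma$ on centered $L^2$ functions. In that case $\tau\le3/\gamma$.

### Previous results

**Independent summands.** Brailovskaya and van Handel [BvH] proved that, with probability at least $1-de^{-t}$, the spectra of $X$ and $G$ are within Hausdorff distance
$$C\big(\sigma_*\sqrt t+(R\varsigma^2t^2)^{1/3}+Rt\big),\qquad \sigma_*^2=\sup_{\|u\|=\|v\|=1}\mathbb E|\langle u,(X-A_0)v\rangle|^2 .$$
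Tropp gave a simpler proof of the underlying comparisons [T1]. He also proved sharper one-sided bounds for extreme eigenvalues, including a martingale version [T2]. Gittens and Tropp [GT] gave Bernstein-type bounds for interior eigenvalues.

**Markov chains.** Van Werde and Sanders [VS] proved
$$\big|(\mathbb E\operatorname{tr}X^{2p})^{1/2p}-(\mathbb E\operatorname{tr}G^{2p})^{1/2p}\big|\le C(R\Psi^2\varsigma^2p^2)^{1/3}+CR\Psi p, \tag{1}$$
where $\Psi$ is the ψ-mixing time. One always has $\tau\le\Psi$ (see [Br]). For a long walk on a bounded-degree expander, $\tau$ is bounded, while $\Psi$ grows like the logarithm of the number of states. In [VS, §1.2] they ask for an extension using a spectral gap. After their Corollary 2.4 they also leave open a matching high-probability lower bound on $\|X\|$.

The known results under a spectral gap are of Chernoff, Hoeffding or Bernstein type [GLSS, NSW, Ka, Za]. They carry a factor $\sqrt{\log d}$ in the leading term. Banna, Dabo and Merlevède [BDM] recently proved Hausdorff universality for a different dependent model, namely Wigner-type matrices whose entries are functions of an i.i.d. field.

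### New results

Put
$$\varepsilon(t)=(R\tau^2\varsigma^2t^2)^{1/3}+R\tau t^2 .$$

**Theorem 1.** For all $t\ge\log 2d$, $1\le j\le d$ and $x\in\mathbb R$,
$$\mathbb P\big(\lambda_j(X)>x+C\varepsilon(t)\big)\le\mathbb P\big(\lambda_j(G)>x\big)+e^{-t}.$$
The same holds with $X$ and $G$ interchanged.

Let $\sigma^2=\|\mathbb E(X-A_0)^2\|$ and $v^2=\|\operatorname{Cov}X\|$, where $\operatorname{Cov}X$ is the covariance matrix of the entries. Let $X_{\rm free}$ be the free semicircular model of $G$ from [BBvH].

**Corollary 2.** For $t\ge\log2d$, each of the following holds with probability at least $1-2e^{-t}$:
$$\max_j|\lambda_j(X)-\mathbb E\lambda_j(G)|\le C\big(\sigma_*\sqrt t+\varepsilon(t)\big), \tag{2}$$
$$d_H(\operatorname{sp}X,\operatorname{sp}X_{\rm free})\le C\big(\sqrt{v\sigma}\,t^{3/4}+\varepsilon(t)\big). \tag{3}$$
Moreover, for $q\ge1$ and $t=q+\log 2d$, the right side of (2) bounds $|(\mathbb E\operatorname{tr}|X|^q)^{1/q}-(\mathbb E\operatorname{tr}|G|^q)^{1/q}|$.

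**Corollary 3 (sharp expander Chernoff bound).** Suppose the chain is stationary with absolute spectral gap $\gamma$. Let $t\ge\log 2d$, $v_0^2=\|\sum_i\operatorname{Cov}F_i\|$ and $\delta=Rt^2/(\varsigma\sqrt\gamma)$. With probability at least $1-2e^{-t}$,
$$\Big\|\sum_iF_i\Big\|\le\sqrt{\frac{2-\gamma}{\gamma}}\;\varsigma\,\Big[2+C\big(\sqrt{v_0/\varsigma}\;t^{3/4}+\delta^{1/3}+\delta\big)\Big].$$

**Proposition 4.** Inequality (1) is false with $\Psi$ replaced by $\tau$, even for $p=2$ and stationary reversible chains with $\tau=1$.

These results answer the spectral-gap question. Inequality (3) also supplies the lower bound on $\|X\|$. To my knowledge, Theorem 1 and (2) are new even for independent summands, since Hausdorff distance does not control how many eigenvalues lie in each part of the spectrum.

There is one loss. The second term of $\varepsilon(t)$ has $t^2$ where the earlier bounds have $t$, and I do not know whether this is necessary. However,
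$$\varepsilon(t)=\sqrt\tau\varsigma\,(\delta_0^{1/3}+\delta_0),\qquad \delta_0=R\sqrt\tau\, t^2/\varsigma.$$
So the second term is dominated by the first whenever the first is below the natural scale $\sqrt\tau\varsigma$. In that range $\varepsilon(t)$ has exactly the form of (1), with $\tau$ in place of $\Psi$.

### Method

We adapt the key idea of [T1], which has two parts:

1. Move the base point of a derivative to a counterpart that is independent of the increment, at the cost of a low-order difference.
2. Consolidate the resulting products of resolvents into weighted variances $\operatorname{Tr}[WH^2]$.

An expander walk cannot in general be resampled locally, so our counterpart is a delayed partial sum. We need a finer consolidation inequality (Lemma 7). We apply it to a smoothed $j$th eigenvalue whose gradient is the weight $W$ itself. Each replacement error can then be cancelled by a small deterministic drift.

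Lindeberg replacement with a smoothed maximum and Gordin's martingale approximation are classical. The latter was used for expander walks in [GLSS].

## 2. A smoothed eigenvalue

We write $\|\cdot\|_q$ for the unnormalized Schatten norm. For $W\succ0$, Hermitian $H$ and real $q\ge2$, put $|H|_{W,q}=\|W^{1/q}H\|_q$. We use four standard facts.

- **(W1)** $\|W^aHW^b\|_q\le|H|_{W,q}$ if $a,b\ge0$ and $a+b=1/q$.
- **(W2)** $|H|_{W,q}$ is log-convex in $1/q$.
- **(W3)** $|H|_{W,q}^q\le\operatorname{Tr}W|H|^q\le\|H\|^{q-2}\operatorname{Tr}WH^2$.
- **(W4)** If $\operatorname{Tr}W=1$, then $|H|_{W,q}$ is nondecreasing in $q$.

The first two are the three-lines theorem for Schatten norms, applied to $W^zHW^{1/q-z}$ and $W^zH$. The third is the Lieb–Thirring trace inequality. The fourth is Hölder's inequality.

Fix $j$, $x$ and an integer $p\ge2$ with $2^p>2d$. Define
$$w(u)=(1+u^2/p^2)^{-p},\qquad \phi(u)=\int_{-\infty}^uw,\qquad N(Y)=\operatorname{Tr}\phi(Y).$$
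Note that $|(\log w)'|\le1$. Let $\mu(Y)$ be the unique solution of
$$N(Y-\mu I)=(j-\tfrac12)\,\phi(\infty).$$
This is an analogue of the Fermi level. By the implicit function theorem, $\mu$ is smooth and
$$D\mu(Y)[H]=\operatorname{Tr}\rho(Y)H,\qquad \rho(Y)=\frac{w(Y-\mu(Y)I)}{\operatorname{Tr}w(Y-\mu(Y)I)}.$$
Hence $\mu$ is increasing in the semidefinite order and 1-Lipschitz in the operator norm.

Let $\chi(u)=1/(1+e^{-u})$. Then $|\chi''|\le\chi'$, and $|\chi^{(m)}|\le C\chi'$ for $1\le m\le4$. Our test function and its gradient are
$$\Phi(Y)=\chi(\mu(Y)-x),\qquad W(Y)=a(Y)\rho(Y),\qquad\text{where } a(Y)=\chi'(\mu(Y)-x).$$

**Lemma 5.** We have $|\mu(Y)-\lambda_j(Y)|\le p$. Consequently
$$\mathbf 1\{\lambda_j(Y)>x+3p\}-e^{-2p}\le\Phi(Y)\le\mathbf 1\{\lambda_j(Y)>x-3p\}+e^{-2p}.$$

*Proof.* We have $\int_1^\infty(1+u^2)^{-p}du\le2^{-p}/(p-1)$ and $\int_{\mathbb R}(1+u^2)^{-p}du\ge\sqrt{\pi/p}$. So $\phi(-p)=\phi(\infty)-\phi(p)\le2^{-p}\phi(\infty)$.

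If $\mu\ge\lambda_j+p$, then $N(Y-\mu I)/\phi(\infty)\le j-1+d2^{-p}<j-\frac12$. If $\mu\le\lambda_j-p$, the same ratio is at least $j(1-2^{-p})>j-\frac12$. ∎

**Lemma 6 (stability).** If $\|\Delta\|\le1/8$, then
$$|\mu(y+\Delta)-\mu(y)|\le2\|\Delta\rho(y)^{1/2}\|_2,\qquad \|W(y+\Delta)^{1/2}-W(y)^{1/2}\|_2\le8\|\Delta W(y)^{1/2}\|_2 .$$

*Proof.* Let $f=\sqrt w$. The logarithmic mean is at most the arithmetic mean, so
$$|f(u)-f(u')|\le\tfrac14|u-u'|\,(f(u)+f(u')).$$
Take matrix elements between eigenvectors of $A+U$ and of $A$. This gives
$$\|f(A+U)-f(A)\|_2\le\tfrac14\big(\|Uf(A)\|_2+\|f(A+U)U\|_2\big)\le\tfrac12\|Uf(A)\|_2+\tfrac14\|U\|\,\|f(A+U)-f(A)\|_2 .$$
Thus $\|f(A+U)-f(A)\|_2\le\|Uf(A)\|_2$ when $\|U\|\le1$.

For $0\le s\le 1$, put $\nu_s=\mu(y+s\Delta)-\mu(y)$ and $h_s=\|\Delta\rho(y+s\Delta)^{1/2}\|_2$. Let $h=\max_s h_s$. By Cauchy–Schwarz, $|\nu_s|\le h$. Take $A=y-\mu(y)I$ and $U=s\Delta-\nu_sI$, and normalize $f(A)$ and $f(A+U)$. We obtain
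$$\|\rho(y+s\Delta)^{1/2}-\rho(y)^{1/2}\|_2\le2(h_0+h).$$
Hence $h\le h_0+\frac14(h_0+h)$, and so $h\le2h_0$. This proves the first claim and bounds the last display by $6h_0$. The second claim follows because $|\sqrt{a(y+\Delta)/a(y)}-1|\le|\nu_1|\le2h_0$. ∎

Define
$$\mathcal E_W(H)=\sum_{q=2,4,6,\dots}\big(|H|_{W,q}/q\big)^q .$$

**Lemma 7 (consolidation).** Let $H_1,\dots,H_m$ be Hermitian.

(a) For $1\le m\le4$, we have $|D^m\Phi(y)[H_1,\dots,H_m]|\le C\prod_i\|H_i\|$.

(b) For $2\le m\le4$, $\|\Delta\|\le1/8$ and $W=W(y)$,
$$|D^m\Phi(y+\Delta)[H_1,\dots,H_m]|\le C\Big(\operatorname{Tr}W\Delta^2+\sum_i\mathcal E_W(H_i)\Big).$$

*Proof.* Write $A=y-\mu(y)I$, $\rho=\rho(y)$ and $\zeta=\operatorname{Tr}w(A)$.

**Step 1: resolvent words.** Let $k\ge2$ and $T=2p+k-1$. We have
$$D^kN(A)[K_1,\dots,K_k]=\operatorname{Tr}\big(K_k\,D^{k-1}w(A)[K_1,\dots,K_{k-1}]\big).$$
The matrix $w(A)$ is a product of $2p$ resolvents $r_\pm=(I\pm \mathrm iA/p)^{-1}$, and $Dr_\pm[K]=\mp(\mathrm i/p)\,r_\pm Kr_\pm$.

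So $D^kN(A)$ is a sum of traces of words, with coefficients of modulus $p^{1-k}$. There is one word for each ordering of $K_1,\dots,K_{k-1}$ and each composition $(n_1,\dots,n_k)$ of $T$ into positive parts. The part $n_i$ counts the resolvents immediately before the $i$th direction. The number of compositions is $\binom{T-1}{k-1}\le(2p)^{k-1}$.

Put $s_i=n_i/T$. We have $|r_\pm|^{2p}=\zeta\rho$ and $\|r_\pm\|\le1$. So the $i$th group of resolvents equals $(\zeta\rho)^{s_i}$ times a contraction that commutes with $\rho$. Split each power of $\rho$ into halves and apply Hölder's inequality and (W1). A word whose directions appear in the order $K'_1,\dots,K'_k$ has trace of modulus at most
$$\zeta\prod_{i=1}^k|K_i'|_{\rho,q_i},\qquad q_i=\frac2{s_i+s_{i+1}},\qquad \sum_i\frac1{q_i}=1, \tag{4}$$
with cyclic indices.

**Step 2: averaging the exponents.** We claim that for any set $J$ of at most four indices,
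$$\text{the average of }\prod_{i\in J}q_i\text{ over all compositions is at most }Ck^{11}. \tag{5}$$

View the $s_i$ as vertices of a cycle and the $q_i$ as its edges. Some vertex $i_0$ has $s_{i_0}\ge1/k$, and its two edges have $q_i\le2k$. The other edges of $J$ form vertex-disjoint paths that avoid $i_0$. On a path with $\ell\le4$ edges, numbered from 1, the weighted AM–GM inequality gives
$$\prod_{i=1}^\ell(s_i+s_{i+1})\ge\prod_{i=1}^\ell s_i^{1-\frac i{\ell+1}}s_{i+1}^{\frac i{\ell+1}}=\prod_{i=1}^{\ell+1}s_i^{\frac\ell{\ell+1}}\ge\prod_{i=1}^{\ell+1}s_i^{4/5}.$$

For fixed $i_0$, these paths have $h\le8$ vertices in total, and $h<k$. For a uniform composition, any prescribed values of these $h$ parts have probability at most
$$\binom{T-h-1}{k-h-1}\Big/\binom{T-1}{k-1}\le(k/T)^h.$$
Since $\sum_{u=1}^T(u/T)^{-4/5}\le5T$, the average of $\prod s_i^{-4/5}$ over these vertices is at most $(5k)^8$. Summing over the $k$ choices of $i_0$ proves (5).

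**Step 3: moving the base point.** Let $0<b\le1$ and assume $\operatorname{Tr}\rho\Delta^2\le b$. Call $K$ *small* if $|K|_{\rho,q}\le Cq\,b^{1/q}$ for all real $q\ge2$.

Let $U=\Delta-(\mu(y+\Delta)-\mu(y))I$. Then $\|U\|\le1/4$, and $\operatorname{Tr}\rho U^2\le9b$ by Lemma 6. By (W3), $|U|_{\rho,q}\le\frac14(144b)^{1/q}$.

Let $K_1,\dots,K_h$ be small, with $1\le h\le4$, and let $k=h+\ell\ge2$. By (4) and (5),
$$|D^kN(A)[K_1,\dots,K_h,U,\dots,U]|\le C\zeta b\,(k-1)!\,2^kk^{11}4^{-\ell}.$$
The resolvents of $A+zU$ are holomorphic for $|z|<4p$. We may therefore divide by $\ell!$ and sum the Taylor series:
$$|D^hN(A+U)[K_1,\dots,K_h]|\le\begin{cases}C\zeta b,&2\le h\le4,\\ C\zeta\sqrt b,&h=1.\end{cases} \tag{6}$$
For $h=1$, the extra term $\ell=0$ is bounded by $\zeta|\operatorname{Tr}\rho K_1|\le\zeta|K_1|_{\rho,2}$.

**Step 4: the chain rule.** Suppose the $H_i$ are small. For a nonempty set $S$ of indices, let $\mu_S$ be the derivative of $\mu$ at $y+\Delta$ in the directions $(H_i)_{i\in S}$. Put $K_{\{i\}}=H_i-\mu_{\{i\}}I$, and put $K_S=-\mu_SI$ for $|S|\ge2$.

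By Weyl's inequality, $\operatorname{Tr}w(A+U)\ge e^{-1/4}\zeta$. So (6) gives $|\mu_{\{i\}}|\le C\sqrt b$. Since $b\le1$, it follows that $K_{\{i\}}$ is small.

For $|S|\ge2$, differentiating the equation that defines $\mu$ gives
$$\mu_S\operatorname{Tr}w(A+U)=\sum_\pi D^{|\pi|}N(A+U)[K_B:B\in\pi],$$
where $\pi$ runs over the partitions of $S$ with at least two blocks. By induction on $|S|$ and (6), $|\mu_S|\le Cb$ and $K_S$ is small.

Now apply the chain rule to $\chi(\mu-x)$. Since $a(y+\Delta)\le Ca(y)$, we get
$$|D^m\Phi(y+\Delta)[H_1,\dots,H_m]|\le Ca(y)\,b\qquad(2\le m\le4). \tag{7}$$

**Step 5: conclusion.** Taking $b=1$, $\Delta=0$ and $\|H_i\|\le1$ in (7) gives (a) for $m\ge2$. The case $m=1$ is immediate.

For (b), let $b_0=\operatorname{Tr}\rho\Delta^2+\sum_i\mathcal E_\rho(H_i)$. The claimed bound is $Ca(y)b_0$. For even $q$ we have $|H_i|_{\rho,q}\le qb_0^{1/q}$. By (W2), $|H_i|_{\rho,q}\le2qb_0^{1/q}$ for all real $q\ge2$.

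If $b_0\le1$, use (7) with $b=b_0$. If $b_0>1$, then (W4) gives $|H_i|_{\rho,q}\le2qb_0^{1/4}$. Apply (7) with $b=1$ to the matrices $H_i/b_0^{1/4}$, and use $b_0^{m/4}\le b_0$. ∎

## 3. Normalization and martingale approximation

We may assume $\varsigma>0$. Let $p=\lceil3t\rceil$.

Group the chain into consecutive blocks of length $2\tau$. The blocks form a Markov chain. The block sums satisfy our bounds with $R'=2\tau R$ and $\varsigma'^2=2\tau\varsigma^2$, because $(\sum_{i=1}^mF_i)^2\preceq m\sum_{i=1}^m F_i^2$. Multiply all matrices by
$$\theta=\min\Big\{\frac c{R'p},\ \Big(\frac p{R'\varsigma'^2}\Big)^{1/3}\Big\},$$
where $c$ is a small absolute constant. It is chosen last, and the constants in the estimates below do not depend on it. Once $c$ is fixed, $p/\theta\le C\varepsilon(t)$.

For a Markov chain, the maximal correlation of past and future equals that of the two nearest states, and it is submultiplicative. After renaming, we may therefore assume
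$$\|F_i\|\le R\le c/p,\qquad \sum_iV_i\preceq\varsigma^2I,\qquad R\varsigma^2\le p,$$
$$\operatorname{corr}\big((Z_m)_{m\le i},(Z_m)_{m\ge i'}\big)\le16\kappa^{i'-i}\quad\text{for } i\le i',\qquad \kappa=1/16. \tag{8}$$
**It suffices to prove Theorem 1 with $Cp$ in place of $C\varepsilon(t)$.**

Applied coordinatewise, (8) also bounds covariances of Hilbert-space-valued variables. In particular, let $H$ be a centered Hermitian function of $Z_i$. Applying (8) to the vectors $Hu$ gives
$$\mathbb E\big(\mathbb E[H\mid Z_m]\big)^2\preceq C\kappa^{2|i-m|}\,\mathbb EH^2 . \tag{9}$$
For a random matrix or tensor, $\|\cdot\|_{L^2}$ denotes the root mean square of its Hilbert–Schmidt norm.

Put $L=\lfloor1/(1000R)\rfloor$. Then $L\ge p/(2000c)$, and $\varsigma^2\le L^2$ when $c$ is small. Outside $1\le i\le n$, let $Z_i$ be constant and $F_i=0$. Let $\mathbb E_k$ denote conditioning on $(Z_i)_{i\le k}$. Define
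$$\xi_k=\sum_{k\le i<k+L}(\mathbb E_k-\mathbb E_{k-1})F_i,\qquad M_k=\sum_{m\le k}\xi_m .$$
This is a martingale. For $l<m$, telescoping gives
$$M_m-M_l=\sum_{l<i<m+L}H_i,\qquad H_i=(\mathbb E_{m\wedge i}-\mathbb E_{l\vee(i-L)})F_i . \tag{10}$$
Each $H_i$ is a function of $Z_l,\dots,Z_m$. By (9),
$$\|H_i\|\le2R,\qquad\mathbb EH_i^2\preceq C\kappa^{2(i-m)_+}V_i . \tag{11}$$
Cauchy–Schwarz and the orthogonality of martingale differences then give
$$\mathbb E\xi_m^2\preceq C\sum_{m\le i<m+L}\kappa^{i-m}V_i,\qquad \mathbb E(M_m-M_l)^2\preceq C\sum_{l<i<m+L}V_i . \tag{12}$$

The remainder is $X-A_0-M_n=\sum_i\mathbb E_{i-L}F_i$. Its $i$th term is a centered function of $Z_{i-L}$ with $L^2$ norm at most $C\kappa^L(\operatorname{Tr}V_i)^{1/2}$. By (8),
$$\|X-A_0-M_n\|_{L^2}\le C\kappa^L\sqrt d\,\varsigma . \tag{13}$$

Let $g_1,\dots,g_n$ be independent centered Gaussian matrices, independent of the chain, such that $g_k$ has the covariance of $\xi_k$. Consider a Gaussian pair with the joint mean and covariance of $(X,A_0+M_n)$. It couples $G$ with a copy of $A_0+\sum_k g_k$, and their $L^2$ distance also obeys (13).

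For a centered Gaussian Hermitian matrix $g$ and an integer $r\ge1$,
$$\mathbb Eg^{2r}\preceq\big(2r\|\mathbb Eg^2\|\big)^{r-1}\,\mathbb Eg^2 . \tag{14}$$
This is a form of Buchholz's pairing bound. To prove it, write $g=\sum_\alpha \gamma_\alpha A_\alpha$ with independent standard normals $\gamma_\alpha$, and expand $\langle u,\mathbb Eg^{2r}u\rangle$ into $(2r-1)!!\le(2r)^{r-1}$ pairings. Read a pairing from right to left. Opening a pair applies the map $z\mapsto(A_\alpha z)_\alpha$, which creates a new index. Closing the pair applies the adjoint map to that index. Each map has norm $\|\mathbb Eg^2\|^{1/2}$. The two outermost maps act on $u$, and each contributes $\langle u,\mathbb Eg^2u\rangle^{1/2}$. This gives (14).

Finally, define the local quantities
$$\omega_m=4^{-|m|}+L^{-1}2^{-|m|/L},\qquad \bar V_k=\sum_i\omega_{i-k}V_i,$$
$$u_k=\sum_i2^{-|i-k|/L}(\operatorname{Tr}V_i)^{1/2},\qquad\eta_k=d^4\kappa^Lu_k^2 .$$
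We have $\sum_m\omega_m\le6$. Together with Young's convolution inequality, this gives
$$\|\bar V_k\|\le6R^2,\qquad\sum_k\bar V_k\preceq6\varsigma^2I,\qquad\sum_k\eta_k\le Cd^5L^4\kappa^L . \tag{15}$$

## 4. One replacement step

Fix $k$. Let $Y^\circ$ be any deterministic Hermitian matrix plus $\sum_{i>k}g_i$. For $s\ge0$, define the delayed counterparts
$$l_s=k-1-sL,\qquad y_s=Y^\circ+M_{l_s}.$$
For $s\ge1$, put $\Delta_s=y_{s-1}-y_s$. By (10) and (11),
$$\|\Delta_s\|\le0.004,\qquad\|\xi_k\|\le0.002 .$$
In this section we write
$$W=W(y_3),\qquad \mathsf e=\mathbb E\operatorname{Tr}W\bar V_k+\eta_k .$$

**Lemma 8 (decoupling).** Let $s\ge1$ and $1\le m\le3$. Let $\Gamma$ be a bounded random $m$-fold tensor of Hermitian matrices that depends only on $(Z_i)_{i\ge l_{s-1}}$. Then
$$\big|\mathbb E\,D^m\Phi(y_s)[\Gamma-\mathbb E\Gamma]\big|\le C\,2^sd^3\kappa^Lu_k\|\Gamma\|_{L^2}.$$

*Proof.* Condition on $Y^\circ$. The tensor $D^m\Phi$ has $d^{2m}$ coordinates in an orthonormal basis. By Lemma 7(a), it is $Cd^3$-Lipschitz for the Hilbert–Schmidt norms.

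Write $D^m\Phi(y_s)-D^m\Phi(Y^\circ)$ as the sum over $i\le l_s$ of
$$D^m\Phi(Y^\circ+M_i)-D^m\Phi(Y^\circ+M_{i-1}).$$
By (8), the $i$th term contributes at most $Cd^3\kappa^{l_s+L-i}\|\xi_i\|_{L^2}\|\Gamma\|_{L^2}$. By (11), $\|\xi_i\|_{L^2}\le C2^{(k-i)/L}u_k\le C2^s2^{l_s-i}u_k$. Sum over $i$. ∎

For a random Hermitian matrix $H$, put $\|H\|_{(q)}=(\mathbb E|H|_{W,q}^q)^{1/q}$. Call $H$ *tame* if
$$\|H\|_{(q)}\le CqR\,(\mathsf e/R^2)^{1/q}\qquad\text{for all even }q\ge2 .$$
In particular, a tame matrix satisfies $\mathbb E\operatorname{Tr}WH^2\le C\mathsf e$.

**Lemma 9.** Let $\widehat\Delta=\mathbb E[\Delta_1\mid Z_{k-1}]$. The matrices $g_k$, $\xi_k$, $\widehat\Delta$, $\Delta_1/\sqrt L$ and $\Delta_2/\sqrt L$ are tame.

*Proof.* The matrix $g_k$ is independent of $W$, and $\mathbb Eg_k^2\preceq C\bar V_k$ by (12). So it is tame by (W3) and (14).

For the other matrices, put $e_i=R^{-2}(\mathbb E\operatorname{Tr}WV_i+\eta_k)$. Then
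$$\sum_i\omega_{i-k}e_i\le6\mathsf e/R^2. \tag{16}$$
Suppose $H$ depends only on $(Z_m)_{m\ge l_2}$ and satisfies $\|H\|\le2R$ and $\mathbb EH^2\preceq C\alpha^2V_i$, where $\alpha\le1$ and $|i-k|\le3L$. Then $\|H^2\|_{L^2}\le C\alpha u_k$. Lemma 8 with $s=3$ and $m=1$ gives $\mathbb E\operatorname{Tr}WH^2\le C\alpha R^2e_i$. By (W3),
$$\|H\|_{(q)}\le CR(\alpha e_i)^{1/q}. \tag{17}$$

*The matrices $\xi_k$ and $\widehat\Delta$.* By (10) and (11), $\xi_k$ is a sum over $i$ of such terms, with $\alpha=\kappa^{|i-k|}$. The same is true of $\widehat\Delta$. Indeed, its $i$th term is
$$\mathbb E[F_i\mid Z_{k-1}]-\mathbb E[\mathbb E_{m_i}F_i\mid Z_{k-1}],\qquad m_i=l_1\vee(i-L)<i\wedge(k-1).$$
Apply (9) once to the first part and twice to the second, using $(i-m_i)+(k-1-m_i)\ge|i-k+1|$.

By (16), $\kappa^{|i-k|}e_i\le6\cdot4^{-|i-k|}\mathsf e/R^2$. Also $\sum_i4^{-|i-k|/q}\le Cq$. So (17) and the triangle inequality show that both matrices are tame.

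*The matrices $\Delta_s$ for $s=1,2$.* Partition $(l_s,l_{s-1}]$ into $J=\lceil L/q\rceil$ consecutive intervals of length at most $q$. For one such interval $(l,m]$, (10), (11) and (17) give
$$\|M_m-M_l\|_{(q)}\le CR\sum_{l<i<m+L}\big(\kappa^{(i-m)_+}e_i\big)^{1/q}\le CRq\,z_m^{1/q},$$
where $z_m=\sum_{l<i<m+L}4^{-(i-m)_+}e_i$. By (16), the sum of the $z_m$ over all the intervals is at most
$$2\sum_{|i-k|\le3L}e_i\le CL\mathsf e/R^2 .$$
If $q>L$, there is one interval and we are done.

If $q\le L$, we use the inequality of Ricard and Xu [RX]. It states that matrix martingale differences $U_b$ satisfy, for $q\ge2$,
$$\Big(\mathbb E\Big\|\sum_bU_b\Big\|_q^q\Big)^{2/q}\le(q-1)\sum_b\big(\mathbb E\|U_b\|_q^q\big)^{2/q}.$$
The matrices $W^{1/q}(M_m-M_l)$ are martingale differences, since $W$ is determined by $Y^\circ$ and $(Z_i)_{i\le l_3}$. By concavity and $J\le2L/q$,
$$\|\Delta_s\|_{(q)}^2\le CR^2q^3J^{1-2/q}(L\mathsf e/R^2)^{2/q}\le CR^2q^2L\,(\mathsf e/R^2)^{2/q}.\qquad∎$$

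The increment $\Delta_3$ is adjacent in time to $y_3$, so it needs a separate argument.

**Lemma 10.** $\mathbb E\operatorname{Tr}W\Delta_3^2\le CL\mathsf e$.

*Proof.* For $s\ge3$, put $f_s=W(y_s)^{1/2}$, $\beta_s=\|\Delta_sf_s\|_{L^2}$ and $Q_s=\mathbb E\Delta_s^2$. We must bound $\beta_3^2$.

Lemma 6 gives $\|f_{s}-f_{s+1}\|_{L^2}\le8\beta_{s+1}$. By (12), $Q_s\preceq CL2^s\bar V_k$ and $\|\Delta_s^2\|_{L^2}\le C2^su_k$. Using $\|\Delta_s\|\le0.004$ in the first and third lines, and Lemma 8 in the second, we get
$$\begin{aligned}
\beta_s&\le\|\Delta_sf_{s+1}\|_{L^2}+0.032\,\beta_{s+1},\\
\|\Delta_sf_{s+1}\|_{L^2}^2&\le\|Q_s^{1/2}f_{s+1}\|_{L^2}^2+C4^s\eta_k,\\
\|Q_s^{1/2}f_{s+1}\|_{L^2}&\le\|Q_s^{1/2}f_3\|_{L^2}+0.032\,(\beta_4+\dots+\beta_{s+1}).
\end{aligned}$$
Hence
$$\beta_s\le C2^s\sqrt{L\mathsf e}+0.064\,(\beta_4+\dots+\beta_{s+1}).$$
The sum $S=\sum_{s\ge3}4^{-s}\beta_s$ is finite, since $\Delta_s=0$ for large $s$. Multiply the last inequality by $4^{-s}$ and sum. This gives $S\le C\sqrt{L\mathsf e}+\frac{16}3(0.064)S$. The coefficient of $S$ on the right is below $1/2$, so $\beta_3\le C\sqrt{L\mathsf e}$. ∎

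Call a random matrix $\Delta$ *admissible* if $\|\Delta\|\le1/8$ and $\mathbb E\operatorname{Tr}W\Delta^2\le CL\mathsf e$. By Lemmas 9 and 10, any combination of
$$\Delta_1,\quad\Delta_2,\quad\Delta_3,\quad\xi_k,\quad g_k\mathbf 1\{\|g_k\|\le1/16\}$$
with coefficients in $[0,1]$ is admissible.

If $H$ is tame with constant $C$, then $\mathbb E\,\mathcal E_W(H/(2CR))\le\mathsf e/R^2$. Also $L\le R^{-2}$. So for tame $H_i$ and admissible $\Delta$, Lemma 7(b) gives
$$\mathbb E\big|D^m\Phi(y_3+\Delta)[H_1,\dots,H_m]\big|\le CR^{m-2}\mathsf e\qquad(m=3,4). \tag{18}$$

**Lemma 11.** There is an absolute constant $C_1$ such that
$$|\mathbb E\Phi(y_0+\xi_k)-\mathbb E\Phi(y_0+g_k)|\le C_1(R\mathsf e+\eta_k).$$

*Proof.* Expand both terms about $y_0$ to second order, with integral remainder. The first-order terms have mean zero.

By (18), the remainder for $\xi_k$ contributes at most $CR\mathsf e$. The same bound holds for $g_k$ on the event $\|g_k\|\le1/16$. On the complementary event, Lemma 7(a) and (14) bound the contribution by
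$$C\,\mathbb E\|g_k\|^3\mathbf 1\{\|g_k\|>1/16\}\le C16^{2L}\,\mathbb E\operatorname{Tr}g_k^{2L}\le C16^{2L}(CLR^2)^{L-1}u_k^2\le C\eta_k.$$
The last step uses $LR^2\le R\le c$.

It remains to bound $\mathbb ED^2\Phi(y_0)[\Gamma]$, where $\Gamma=\xi_k\otimes\xi_k-\mathbb E\,g_k\otimes g_k$. This tensor is a centered function of $(Z_{k-1},Z_k)$, and $\|\Gamma\|_{L^2}\le C\sqrt d\,u_k$. We have
$$\begin{aligned}
D^2\Phi(y_0)[\Gamma]={}&D^2\Phi(y_1)[\Gamma]+D^3\Phi(y_2)[(\Delta_1-\widehat\Delta)\otimes\Gamma]+D^3\Phi(y_2)[\widehat\Delta\otimes\Gamma]\\
&+\int_0^1\!\!\int_0^1D^4\Phi\big(y_2+r'(\Delta_2+r\Delta_1)\big)\big[(\Delta_2+r\Delta_1)\otimes\Delta_1\otimes\Gamma\big]\,dr'\,dr .
\end{aligned}$$
We bound the absolute values of the four expectations in turn.

1. The first is at most $C\eta_k$, by Lemma 8 with $s=1$.
2. Given $Z_{k-1}$, the variables $\Delta_1$ and $\Gamma$ are independent. So $(\Delta_1-\widehat\Delta)\otimes\Gamma$ is centered. Its $L^2$ norm is at most $Cdu_k$. Lemma 8 with $s=2$ gives the bound $C\eta_k$.
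3. Since $g_k$ is independent of everything else in the formula, we may replace $\Gamma$ by $\xi_k\otimes\xi_k-g_k\otimes g_k$. Lemma 9 and (18) give the bound $CR\mathsf e$.
4. After the same replacement, Lemma 9 and (18) give the bound $CLR^2\mathsf e\le CR\mathsf e$. ∎

## 5. Proof of Theorem 1

Let $K=4C_1$ and define the drifts $B_k=KR\bar V_k$. For small $c$, (15) gives
$$KR\le1,\qquad\|B_k\|\le6KR^3\le R,\qquad B_k^2\preceq\bar V_k,\qquad 0\preceq\sum_kB_k\preceq6KpI .$$
Fix a sign $\iota=\pm1$, and put
$$Y_k=A_0+M_k+\sum_{i>k}g_i-\iota\sum_{i=1}^kB_i .$$
Apply Section 4 with $Y^\circ=A_0+\sum_{i>k}g_i-\iota\sum_{1\le i<k}B_i$. Then
$$Y_{k-1}=y_0+g_k,\qquad Y_k=y_0+\xi_k-\iota B_k .$$

For $0\le r\le1$, the matrix $\Delta(r)=\Delta_1+\Delta_2+\Delta_3+\xi_k-r\iota B_k$ is admissible. By Lemma 6,
$$\operatorname{Tr}W(y_3+\Delta(r))B_k\ge\tfrac12\operatorname{Tr}WB_k-64\|B_k\|\operatorname{Tr}W\Delta(r)^2 .$$
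Integrate over $r$ and take expectations:
$$\iota\,\mathbb E\big[\Phi(y_0+\xi_k)-\Phi(Y_k)\big]\ge\tfrac12KR(\mathsf e-\eta_k)-CKR^3L\,\mathsf e\ge\tfrac14KR\,\mathsf e-\eta_k .$$
The last inequality holds for small $c$, since $R^2L\le c$. This gain cancels the term $C_1R\mathsf e$ in Lemma 11. Hence
$$\iota\,\big(\mathbb E\Phi(Y_k)-\mathbb E\Phi(Y_{k-1})\big)\le(C_1+1)\eta_k .$$

Sum over $k$. The function $\Phi$ is increasing and 1-Lipschitz. By (13) and the Gaussian coupling, we may replace $A_0+M_n$ by $X$ and $Y_0$ by $G$. By (15), the total error is at most $Cd^5L^416^{-L}$. This is below $e^{-2p}$ for small $c$, because $d\le2^p$ and $L\ge p/(2000c)$.

The two choices of sign now give
$$\mathbb E\Phi(X-6KpI)-e^{-2p}\le\mathbb E\Phi(G)\le\mathbb E\Phi(X+6KpI)+e^{-2p}.$$
By Lemma 5, and since $x$ was arbitrary,
$$\mathbb P\big(\lambda_j(X)>x+(6K+6)p\big)\le\mathbb P(\lambda_j(G)>x)+3e^{-2p}.$$
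The same holds with $X$ and $G$ interchanged. Finally $3e^{-2p}\le e^{-t}$, and undoing the scaling proves the theorem. ∎

## 6. Consequences and the counterexample

**Proof of Corollary 2.** As a function of the underlying standard normals, $\lambda_j(G)$ is $\sigma_*$-Lipschitz. So each of its two tails beyond $\sigma_*\sqrt{6t}$ from the mean has probability at most $e^{-3t}$. Apply Theorem 1 with $3t$ in place of $t$, and take a union bound over $j$ and the two tails. The failure probability is at most $4de^{-3t}\le e^{-t}$. This proves (2).

Integrating this tail bound shows that the $L^q$ norm of $\max_j|\lambda_j(X)-\mathbb E\lambda_j(G)|$ is at most $C(\sigma_*\sqrt t+\varepsilon(t))$, with $t=q+\log2d$. The same holds with $G$ in place of $X$. Minkowski's inequality gives the moment statement.

For (3), we use the Gaussian theorem of [BBvH, BCSvH]. With probability at least $1-e^{-t}$,
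$$d_H(\operatorname{sp}G,\operatorname{sp}X_{\rm free})\le C\big(\sqrt{v\sigma}\,(\log d)^{3/4}+\sigma_*\sqrt t\big).$$
Combine this with (2) for $X$ and its analogue for $G$, each applied with $3t$ in place of $t$. Then use $\sigma_*\le\min(v,\sigma)$. ∎

**Proof of Corollary 3.** Let $\Lambda=(2-\gamma)/\gamma=\sum_{m\in\mathbb Z}(1-\gamma)^{|m|}$. For every linear functional $\ell$, the spectral gap gives
$$\mathbb E\Big|\sum_i\ell(F_i)\Big|^2\le\Lambda\sum_i\mathbb E|\ell(F_i)|^2 .$$
Hence $\sigma^2\le\Lambda\varsigma^2$ and $v^2\le\Lambda v_0^2$. Apply (3) with $A_0=0$. Use $\tau\le3/\gamma\le3\Lambda$ and the bound $\|X_{\rm free}\|\le2\sigma$ from [BBvH, Lemma 2.5]. ∎

**Example.** Let $Z_1,\dots,Z_n$ be permutations of $d+1$ points, drawn by a stationary walk with uniform stationary law and fixed gap $\gamma$. They define a $2n$-regular graph on those points.

Let $\pi$ be the standard representation and $F_i=\pi(Z_i)+\pi(Z_i)^*$. Schur orthogonality gives $\mathbb EF_i^2=(2+2/d)I$ and $\|\operatorname{Cov}F_i\|\le4/d$. Suppose $d\to\infty$ and $n/\log^4d\to\infty$. By Corollary 3, with high probability all nontrivial eigenvalues of the graph have modulus at most
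$$(2+o(1))\sqrt{2n\Lambda}.$$

If the walk is on an expander of large constant degree, then $\Lambda$ is close to 1 and the graph is nearly Ramanujan. Such a walk uses one uniform permutation and $O(n)$ further random bits. For it, (1) gives nothing when $n\le d$, because $\Psi$ is then of order $n$.

The constant in Corollary 3 is sharp. Take the chain that resamples with probability $\gamma$ and otherwise stays put. Then $\mathbb EX^2=\sigma^2I$ with $\sigma^2\sim2n\Lambda$, so $\|X_{\rm free}\|=2\sigma$. Now (3) gives the matching lower bound.

**Proof of Proposition 4.** Fix $n$. Take a regular graph of fixed degree on an ordered vertex set $\mathcal V$, with all nontrivial normalized eigenvalues at most $1/4$ in modulus. Such graphs exist with $|\mathcal V|$ arbitrarily large. Using the Pauli matrices on $(\mathbb C^2)^{\otimes\mathcal V}$, define
$$U_a=\sigma^x_a\prod_{b<a,\ \operatorname{dist}(a,b)>n}\sigma^z_b\qquad(a\in\mathcal V).$$
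These are Hermitian unitaries. Two of them commute if their vertices are within distance $n$, and anticommute otherwise.

Let $Z_i=(a_i,\epsilon_i)$, where $(a_i)$ is the stationary walk and the $\epsilon_i$ are fresh uniform signs. Put $F_i=\epsilon_iU_{a_i}$ and $A_0=0$. Then $R=\tau=1$ and $\varsigma^2=n$.

All summands along a trajectory commute, so $\mathbb E\operatorname{tr}X^4=3n^2-2n$. The Gaussian model is $G=\sqrt{n/|\mathcal V|}\sum_a\gamma_aU_a$, with independent standard normals $\gamma_a$. By Wick's formula,
$$\mathbb E\operatorname{tr}G^4=n^2\Big(2+|\mathcal V|^{-2}\sum_{a,b}\operatorname{tr}U_aU_bU_aU_b\Big).$$
This tends to $n^2$ as $|\mathcal V|\to\infty$, because almost all pairs of vertices are far apart. For $p=2$, the left side of (1) therefore tends to $(3n^2-2n)^{1/4}-\sqrt n$, which is of order $\sqrt n$. With $\tau$ in place of $\Psi$, the right side is $O(n^{1/3})$. ∎
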